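\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\deq}{\coloneqq}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Harnack and Reverse Transport Inequalities by Telescoping}
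\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altschuler and Chewi proved that, for a Wasserstein-Lipschitz Markov kernel, a one-step R\'enyi regularity bound implies a sharp multi-step bound. Their proof constructs an auxiliary stochastic process and tracks it with the shifted composition rule. We give a proof that needs neither. One test function is followed along the segment between the two starting points, and the one-step bounds telescope. The only facts used about R\'enyi divergences are H\"older's inequality and its converse. The argument covers all orders $0<q\le\infty$. It also (1) removes the additional hypothesis that was imposed for $q<1$, (2) requires Lipschitz bounds only for the iterates of the kernel, and (3) yields the shifted composition rule itself in one display.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

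In this paper, we give a short proof of the one-step to multi-step theorem of J.~M.\ Altschuler and S.\ Chewi~\cite[Theorem 3.2]{AC23}. Let $P$ be a Markov kernel on $\R^d$ which is $L$-Lipschitz for the Wasserstein distance $W_\infty$, and let $\Ren_q$ denote the R\'enyi divergence of order $q$. The theorem says that if $\Ren_q(\delta_xP\mmid\delta_yP)\le c\,\norm{x-y}^2$ for all $x,y$, then
\begin{align}\label{eq:intro-main}
    \Ren_q(\delta_xP^N\mmid\delta_yP^N)\le c\,\frac{L^{-2}-1}{L^{-2N}-1}\,\norm{x-y}^2\,.
\end{align}

For the Kullback--Leibler (KL) divergence, our proof takes a few lines. By the Donsker--Varadhan formula, the one-step hypothesis means that $P(\log g)(u)\le\log Pg(v)+c\,\norm{u-v}^2$ for all positive $g$ and all $u,v$. Fix a positive function $f$ and points $y=x_0,x_1,\dotsc,x_N=x$. Taking $g=P^{N-k-1}f$ and averaging $(u,v)$ over an optimal coupling of $\delta_{x_{k+1}}P^k$ and $\delta_{x_k}P^k$ gives
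\begin{align}\label{eq:intro-step}
    P^{k+1}(\log P^{N-k-1}f)(x_{k+1})\le P^k(\log P^{N-k}f)(x_k)+cL^{2k}\,\norm{x_{k+1}-x_k}^2\,.
\end{align}
These inequalities telescope. If the points lie along the segment from $y$ to $x$, with gaps proportional to $L^{-2k}$, their sum is the Donsker--Varadhan form of~\eqref{eq:intro-main}. For the other orders $q$, one replaces the logarithm by the power $1-1/q$.

We now give some background. The model for~\eqref{eq:intro-main} is the semigroup ${(P_t)}_{t\ge0}$ of the Langevin diffusion $\D X_t=-\nabla V(X_t)\,\D t+\sqrt2\,\D B_t$ with $\nabla^2V\succeq\alpha I$. Its reverse transport inequality
\begin{align}\label{eq:wang}
    \Ren_q(\delta_xP_t\mmid\delta_yP_t)\le\frac{\alpha q\,\norm{x-y}^2}{2\,(\exp(2\alpha t)-1)}
\end{align}
is the dual form of F.-Y.\ Wang's dimension-free Harnack inequality~\cite{Wan97}. There are two classical proofs. Wang differentiated $s\mapsto P_s\phi(P_{t-s}f)(x_s)$, where $\phi$ is a power and $x_s$ moves along a geodesic. M.\ Arnaudon, A.\ Thalmaier, and F.-Y.\ Wang~\cite{ATW06} instead steered one copy of the diffusion into another and applied Girsanov's theorem.

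The proof of~\eqref{eq:intro-main} in~\cite{AC23} carries the second method over to discrete time, with the \emph{shifted composition rule} in the role of Girsanov's theorem. It builds on the shifted divergences of differential privacy~\cite{FMTT18}, and the later extensions~\cite{AC24,Ped26} follow the same plan. Our observation is that the first method also survives in discrete time, with no loss in the constant, although there is no longer a generator, a gradient, or a chain rule of calculus. The closest precedent in discrete time is due to B.\ Balle, G.\ Barthe, M.\ Gaboardi, and J.\ Geumlek~\cite[\S4]{BBGG19}, who interpolated between the initializations for Gaussian perturbations of Lipschitz maps. We compare these arguments in \S\ref{ssec:discussion}.

\paragraph*{Contributions and organization.}
In \S\ref{sec:prelim}, we state and prove the classical duality between R\'enyi divergences and test functions. In \S\ref{ssec:main}, we prove~\eqref{eq:intro-main} for all $0<q\le\infty$ (Theorem~\ref{thm:main}). These two parts are the entire proof. For $q<1$, it dispenses with the auxiliary KL hypothesis of~\cite{AC23}, and for $q=1$ it works equally with $W_2$.

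The remaining sections record by-products. In \S\ref{ssec:scr}, we derive the shifted composition rule from the same calculation. In \S\ref{sec:ext}, we treat time-dependent kernels on geodesic spaces, with arbitrary Lipschitz constants for the iterates. In \S\ref{sec:harnack}, we read off Harnack inequalities. Two examples are deferred to \S\ref{app:deferred}.

\section{Information-theoretic preliminaries}\label{sec:prelim}

We write $\mu(g)\deq\int g\,\D\mu$. A Markov kernel $P$ acts on measures by $\mu\mapsto\mu P$ and on functions by $Pg(x)\deq(\delta_xP)(g)$. For $s\in\{2,\infty\}$, the distance $W_s(\mu,\nu)$ is the infimum of the $L^s$ norm of $\norm{U-V}$ over all couplings $U\sim\mu$, $V\sim\nu$. The infimum is attained, on $\R^d$ as on any Polish space, by weak compactness of the set of couplings.

For a probability measure $\mu$ and a $\mu$-a.s.\ positive function $g$, we use the \emph{power means}
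\begin{align*}
    \norm g_{L^s(\mu)}\deq\mu(g^s)^{1/s}\quad(s\in\R\setminus\{0\})\,,\qquad\norm g_{L^0(\mu)}\deq\exp\mu(\log g)\,,
\end{align*}
and $\norm g_{L^\infty(\mu)}$ is the essential supremum. For every $s$, negative values included, these means are monotone and homogeneous: if $g\le Ch$ a.s., then $\norm g_{L^s(\mu)}\le C\,\norm h_{L^s(\mu)}$.

A \emph{test function} is a measurable $f$ with $0<\inf f\le\sup f<\infty$. If $f$ is a test function and $s\in\R$, then $Pf$ and $u\mapsto\norm f_{L^s(\delta_uP)}$ are test functions, and
\begin{align}\label{eq:tower}
    \norm f_{L^s(\mu P)}=\bigl\lVert\,\norm f_{L^s(\delta_UP)}\,\bigr\rVert_{L^s(\Pr)}\qquad\text{whenever }U\sim\mu\text{ under }\Pr\,.
\end{align}
This is the identity $(\mu P)(h)=\mu(Ph)$ for $h=f^s$, or for $h=\log f$ when $s=0$.

Given probability measures $\mu$, $\nu$, let $m$ and $1-m$ be their densities with respect to $\mu+\nu$, and define the likelihood ratio $r\deq m/(1-m)\in[0,\infty]$. Then $r>0$ holds $\mu$-a.s., and
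\begin{align}\label{eq:change}
    \mu(h/r)=\nu(h\,\mathbf 1_{\{r>0\}})\qquad\text{for all bounded measurable }h\ge0\,.
\end{align}

\begin{defin}[R\'enyi divergence]
For $0<q\le\infty$, set $\Ren_q(\mu\mmid\nu)\deq\log\norm r_{L^{q-1}(\mu)}$. We also write $\KL\deq\Ren_1$.
\end{defin}

This is the usual definition~\cite{vEH14,AC23}, including when $\mu\not\ll\nu$. For $q\le1$, note that the $\mu$-integrable function $1+1/r$ dominates both $r^{q-1}$ and the negative part of $\log r$.

From now on, we fix $q\in(0,\infty]$ and put
\begin{align*}
    \theta\deq1-1/q\in(-\infty,1]\,.
\end{align*}
The next lemma is well known. It is the Donsker--Varadhan formula for $q=1$ and its R\'enyi analogue otherwise; see~\cite{ACD15,BDKRW21} and~\cite[\S\S6.2--6.3]{AC23}. We include the proof to keep the paper self-contained.

\begin{lemma}[Duality]\label{lem:duality}
For $\rho\in[0,\infty)$, we have $\Ren_q(\mu\mmid\nu)\le\rho$ if and only if
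\begin{align}\label{eq:duality}
    \norm f_{L^\theta(\mu)}\le e^\rho\,\nu(f)\qquad\text{for all test functions }f\,.
\end{align}
\end{lemma}
\begin{proof}
For $q=\infty$, both statements say that $\mu\le e^\rho\,\nu$ as measures. Let $q<\infty$, so that $q\theta=q-1$.

Suppose that $\Ren_q(\mu\mmid\nu)\le\rho$. By~\eqref{eq:change}, $\mu(f/r)\le\nu(f)$. Hence H\"older's inequality (Jensen's for $q=1$) gives~\eqref{eq:duality}:
\begin{align*}
    q>1:&\qquad\mu(f^\theta)\le\mu(f/r)^\theta\,\mu(r^{q-1})^{1/q}\le\bigl(e^\rho\,\nu(f)\bigr)^\theta\,,\\
    q=1:&\qquad\mu(\log f)\le\log\mu(f/r)+\mu(\log r)\le\log\bigl(e^\rho\,\nu(f)\bigr)\,,\\
    q<1:&\qquad e^{-(1-q)\rho}\le\mu(r^{q-1})\le\mu(f/r)^{1-q}\,\mu(f^\theta)^q\le\bigl(\nu(f)/\norm f_{L^\theta(\mu)}\bigr)^{1-q}\,.
\end{align*}

Conversely, assume~\eqref{eq:duality}. For $M\ge1$, let $g\deq\min\{r,M\}$ and $G\deq\norm g_{L^{q-1}(\mu)}\in(0,M]$. Since $g\le r$, equation~\eqref{eq:change} gives $\nu(g^q)=\mu(g^q/r)\le\mu(g^{q-1})=G^{q-1}$. Testing with $f=g^q+\varepsilon$,
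\begin{align*}
    G^q=\norm{g^q}_{L^\theta(\mu)}\le\norm f_{L^\theta(\mu)}\le e^\rho\,(G^{q-1}+\varepsilon)\,.
\end{align*}
Letting $\varepsilon\searrow0$ shows that $G\le e^\rho$. As $M\nearrow\infty$, we have $G\to\norm r_{L^{q-1}(\mu)}$ by monotone convergence (dominated convergence for $q<1$).
\end{proof}

\section{Discrete-time arguments}\label{sec:disc}

\subsection{One-step to multi-step bounds}\label{ssec:main}

The following is~\cite[Theorem 3.2]{AC23}, with one hypothesis removed.

\begin{theorem}\label{thm:main}
Let $0<q\le\infty$ and $c,L>0$. Let $P$ be a Markov kernel on $\R^d$ such that
\begin{enumerate}[label=(\alph*)]
    \item\label{ass:reg} $\Ren_q(\delta_uP\mmid\delta_vP)\le c\,\norm{u-v}^2$ for all $u,v\in\R^d$;
    \item\label{ass:lip} $W_\infty(\mu P,\nu P)\le L\,W_\infty(\mu,\nu)$ for all probability measures $\mu,\nu$ on $\R^d$.
\end{enumerate}
Then, for every integer $N\ge1$ and all $x,y\in\R^d$,
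\begin{align}\label{eq:main}
    \Ren_q(\delta_xP^N\mmid\delta_yP^N)\le\frac{c\,\norm{x-y}^2}{S_N}\,,\qquad\text{where}\quad S_N\deq\sum_{k=0}^{N-1}L^{-2k}\,.
\end{align}
For $q=1$, the conclusion also holds if $W_\infty$ is replaced by $W_2$ in~\ref{ass:lip}.
\end{theorem}

\begin{remark}[The constant]
We have $1/S_N=(L^{-2}-1)/(L^{-2N}-1)$, read as $1/N$ when $L=1$. Thus~\eqref{eq:main} is exactly~\eqref{eq:intro-main}. Gaussian chains attain equality; see \S\ref{app:tight}.
\end{remark}

\begin{remark}[Orders below one]
For $q<1$, it is also assumed in~\cite{AC23} that~\ref{ass:reg} holds for the KL divergence with some finite constant. That assumption excludes some kernels to which Theorem~\ref{thm:main} applies; see \S\ref{app:example}.
\end{remark}

By Lemma~\ref{lem:duality}, we must compare $\norm f_{L^\theta(\delta_xP^N)}$ with $P^Nf(y)$. The first quantity averages all $N$ steps with the mean of order $\theta$ and starts at $x$. The second averages them with the ordinary mean and starts at $y$. We convert one step at a time, and move the starting point a little with each conversion.

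\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a test function $f$. Define points $y=x_0,x_1,\dotsc,x_N=x$ and numbers $\Phi_0,\dotsc,\Phi_N$ by
\begin{align*}
    x_{k+1}-x_k\deq\frac{L^{-2k}}{S_N}\,(x-y)\,,\qquad\Phi_k\deq\norm{P^{N-k}f}_{L^\theta(\delta_{x_k}P^k)}\,.
\end{align*}

\textbf{One step.} Let $0\le k<N$ and $g\deq P^{N-k-1}f$. Iterating~\ref{ass:lip}, we can couple $U\sim\delta_{x_{k+1}}P^k$ and $V\sim\delta_{x_k}P^k$ so that $\norm{U-V}\le L^k\,\norm{x_{k+1}-x_k}$ almost surely. Then
\begin{align}\label{eq:step}
    \Phi_{k+1}=\bigl\lVert\,\norm g_{L^\theta(\delta_UP)}\,\bigr\rVert_{L^\theta(\Pr)}
    \le\bigl\lVert e^{c\,\norm{U-V}^2}\,Pg(V)\bigr\rVert_{L^\theta(\Pr)}
    \le e^{cL^{2k}\,\norm{x_{k+1}-x_k}^2}\,\Phi_k\,.
\end{align}
The equality is~\eqref{eq:tower}. The first inequality is~\ref{ass:reg}, in the form given by Lemma~\ref{lem:duality}. The second uses the bound on $\norm{U-V}$ and $\norm{Pg(V)}_{L^\theta(\Pr)}=\Phi_k$. If $q=1$, then $\theta=0$ and the third expression in~\eqref{eq:step} equals $\exp(c\,\E[\norm{U-V}^2])\,\Phi_k$, so a $W_2$-optimal coupling suffices.

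\textbf{Telescoping.} Since $\Phi_N=\norm f_{L^\theta(\delta_xP^N)}$ and $\Phi_0=P^Nf(y)$, multiplying these inequalities yields
\begin{align}\label{eq:harnack}
    \log\frac{\norm f_{L^\theta(\delta_xP^N)}}{P^Nf(y)}\le c\sum_{k=0}^{N-1}L^{2k}\,\norm{x_{k+1}-x_k}^2=\frac{c\,\norm{x-y}^2}{S_N}\,.
\end{align}
As $f$ was arbitrary, Lemma~\ref{lem:duality} gives~\eqref{eq:main}.
\end{proof}

\subsection{Shifted composition rule}\label{ssec:scr}

The shifted composition rule~\cite[Theorem 3.1]{AC23} was not needed above, but it is of independent use, and the calculation~\eqref{eq:step} proves it too. We state it in terms of kernels.

\begin{theorem}[Shifted composition rule]\label{thm:scr}
Let $0<q\le\infty$. Let $\mu,\mu',\nu$ be probability measures on a measurable space, and let $P,Q$ be Markov kernels from this space to another. Let $\rho$ be a measurable function with $\Ren_q(\delta_uP\mmid\delta_vQ)\le\rho(u,v)$ for all $u,v$. Then, for any coupling $U\sim\mu$, $V\sim\mu'$,
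\begin{align*}
    \Ren_q(\mu P\mmid\nu Q)\le\Ren_q(\mu'\mmid\nu)+\bar\rho\,,\qquad\text{where}\quad\bar\rho\deq\begin{cases}\E\,\rho(U,V)\,,&q=1\,,\\ \operatorname{ess\,sup}\rho(U,V)\,,&q\ne1\,.\end{cases}
\end{align*}
\end{theorem}
\begin{proof}
We may assume that the right-hand side is finite. For a test function $f$, equation~\eqref{eq:tower} and two applications of Lemma~\ref{lem:duality} give
\begin{align*}
    \norm f_{L^\theta(\mu P)}\le\bigl\lVert e^{\rho(U,V)}\,Qf(V)\bigr\rVert_{L^\theta(\Pr)}\le e^{\bar\rho}\,\norm{Qf}_{L^\theta(\mu')}\le e^{\bar\rho+\Ren_q(\mu'\mmid\nu)}\,(\nu Q)(f)\,.
\end{align*}
The converse direction of Lemma~\ref{lem:duality} finishes the proof.
\end{proof}

To recover the formulation in~\cite{AC23}, let $\mu$, $\mu'$, $\nu$ be the laws denoted there by $\boldsymbol\mu^X$, $\boldsymbol\mu^{X'}$, $\boldsymbol\nu^X$. Let $P$ and $Q$ be the conditional laws of $Y$ given $X$ under $\boldsymbol\mu$ and $\boldsymbol\nu$, take $\rho$ to be the divergence itself, and optimize over the coupling. The condition $\mu'\ll\nu$, assumed there for $q<1$, plays no role.

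\subsection{Discussion: relationship with earlier proofs}\label{ssec:discussion}

\paragraph*{What is removed.}
The proof in~\cite{AC23} has four layers. It first establishes a composition rule for R\'enyi divergences by disintegration. It combines that rule with the gluing lemma, data processing, and quasi-convexity to obtain the shifted composition rule. It then constructs an auxiliary process recursively and propagates two estimates along it, one for a distance and one for a divergence, checking absolute continuity when $q<1$. Finally, it solves an optimization problem for the shifts by induction.

Here, Lemma~\ref{lem:duality} replaces the first two layers, the inequality~\eqref{eq:step} replaces the third, and a geometric sum replaces the fourth. The reason is that a divergence bound concerns two fixed measures, whereas its dual form is a pointwise inequality between functions, which can be averaged over any coupling. In particular, the $N$ couplings in our proof need not be related to one another, so nothing is glued, conditioned, or measurably selected.

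\paragraph*{What is borrowed.}
The quantity $\Phi_k$ is the discrete form of Wang's interpolation~\cite{Wan97}. Its logarithmic version is used in~\cite{RW10}, and its version with negative powers in~\cite[\S A.5]{AC23}. More recently, Y.\ Ding, S.\ Liu, and C.\ Zhou~\cite{DLZ26} summed increments of the logarithmic interpolation along shortest paths, for continuous-time chains on graphs. These arguments differentiate in time and invoke a gradient bound. Our use of a coupling in its place is in the spirit of the duality between gradient bounds and Wasserstein contraction~\cite{Kuw10,BGL15}.

For Gaussian perturbations of Lipschitz maps and $q\ge1$, a path between the initializations and a weighted sum of squared increments, as in~\eqref{eq:harnack}, already appear in~\cite[\S4]{BBGG19}. That proof works with measures. It relies on transport kernels obtained by disintegration, on data processing, and on a forerunner of Theorem~\ref{thm:scr}. Our contribution is to show that on the side of test functions, the path alone proves the general theorem. We are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids a composition rule.

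\paragraph*{What is not replaced.}
An auxiliary process can correct errors that are created along the way. This matters when two different kernels are compared~\cite{AC24}, or when the Lipschitz bound has an additive defect~\cite{Ped26}. We make no claim to recover those results by moving only the starting point.

\section{Extensions to other settings}\label{sec:ext}

The proof of Theorem~\ref{thm:main} uses~\ref{ass:lip} only through the distance between $\delta_{x_{k+1}}P^k$ and $\delta_{x_k}P^k$, and it uses $\R^d$ only through one segment. It therefore gives the following statement, which includes the non-stationary case mentioned in~\cite[\S3.2]{AC23}.

\begin{theorem}\label{thm:general}
Let $0<q\le\infty$, and let $W$ denote $W_2$ if $q=1$ and $W_\infty$ otherwise. Let $P_0,\dotsc,P_{N-1}$ be Markov kernels on a Polish geodesic space $(\cX,\dist)$, and write $P_{j:k}\deq P_j\cdots P_{k-1}$, with $P_{k:k}$ the identity. Suppose that there are constants $c_k,L_k>0$, with $L_0=1$, such that for all $u,v\in\cX$ and $0\le k<N$,
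\begin{align*}
    \Ren_q(\delta_uP_k\mmid\delta_vP_k)\le c_k\,\dist(u,v)^2\,,\qquad W(\delta_uP_{0:k},\delta_vP_{0:k})\le L_k\,\dist(u,v)\,.
\end{align*}
Then, for all $x,y\in\cX$,
\begin{align*}
    \Ren_q(\delta_xP_{0:N}\mmid\delta_yP_{0:N})\le\frac{\dist(x,y)^2}{S}\,,\qquad\text{where}\quad S\deq\sum_{k=0}^{N-1}\frac1{c_kL_k^2}\,.
\end{align*}
\end{theorem}
\begin{proof}
Choose $y=x_0,\dotsc,x_N=x$ along a geodesic with $\dist(x_k,x_{k+1})=\dist(x,y)/(c_kL_k^2S)$. For a test function $f$, set $\Phi_k\deq\norm{P_{k:N}f}_{L^\theta(\delta_{x_k}P_{0:k})}$. Repeat~\eqref{eq:step} with the kernel $P_k$, the function $g=P_{k+1:N}f$, and a $W$-optimal coupling of $\delta_{x_{k+1}}P_{0:k}$ and $\delta_{x_k}P_{0:k}$. This gives
\begin{align*}
    \log\frac{\Phi_{k+1}}{\Phi_k}\le c_kL_k^2\,\dist(x_k,x_{k+1})^2=\frac{\dist(x,y)^2}{c_kL_k^2S^2}\,.
\end{align*}
Sum over $k$ and apply Lemma~\ref{lem:duality}.
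\end{proof}

\begin{remark}[Contraction with a prefactor]
Suppose that~\ref{ass:lip} is weakened to $W(\delta_uP^k,\delta_vP^k)\le CL^k\,\norm{u-v}$ for all $k\ge 0$, where $C\ge1$. Then~\eqref{eq:main} holds with $c$ replaced by $C^2c$. The prefactor is paid only once, even if the best one-step Lipschitz constant exceeds $1$.
\end{remark}

\section{Applications to Harnack inequalities}\label{sec:harnack}

In~\cite[\S6]{AC23}, Harnack inequalities are deduced from reverse transport inequalities. In our proof they come first, since~\eqref{eq:harnack} already contains the three families considered there.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $\rho\deq c\,\norm{x-y}^2/S_N$ and let $f$ be a test function. For $q\notin\{1,\infty\}$, put $p\deq q/(q-1)$. Then
\begin{align*}
    1<q<\infty:&\qquad{(P^Nf(x))}^p\le e^\rho\,P^N(f^p)(y)\,,\\
    q=1:&\qquad P^N(\log f)(x)\le\rho+\log P^Nf(y)\,,\\
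    0<q<1:&\qquad P^Nf(x)\ge e^{-\rho/|p|}\,{(P^N(f^p)(y))}^{1/p}\,.
\end{align*}
\end{cor}
\begin{proof}
The case $q=1$ is~\eqref{eq:harnack}. Otherwise $p=1/\theta$, and applying~\eqref{eq:harnack} to $f^p$ gives ${(P^Nf(x))}^p\le e^\rho\,P^N(f^p)(y)$. For $q<1$, raise both sides to the negative power $1/p$.
\end{proof}

\appendix

\section{Deferred details}\label{app:deferred}

\subsection{Tightness}\label{app:tight}

The Gaussian computation of~\cite[\S A.3]{AC23} extends to show that Theorem~\ref{thm:general} is sharp for every $q<\infty$ and every choice of constants. Pick any $L_N>0$, and on $\R$ define
\begin{align*}
    \delta_uP_k\deq\cN(a_ku,\sigma_k^2)\,,\qquad a_k\deq\frac{L_{k+1}}{L_k}\,,\qquad\sigma_k^2\deq\frac{qa_k^2}{2c_k}\,.
\end{align*}
Since $\Ren_q(\cN(a,\sigma^2)\mmid\cN(b,\sigma^2))=q\,(a-b)^2/(2\sigma^2)$, both hypotheses hold with equality. The law $\delta_xP_{0:N}$ is Gaussian with mean $L_Nx$ and variance $\sum_{k<N}\sigma_k^2L_N^2/L_{k+1}^2=qL_N^2S/2$. Hence $\Ren_q(\delta_xP_{0:N}\mmid\delta_yP_{0:N})=|x-y|^2/S$. Taking $c_k=c$ and $L_k=L^k$ gives equality in Theorem~\ref{thm:main}.

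\subsection{A kernel without KL regularity}\label{app:example}

Let $\psi(t)\deq\cos(\pi t/2)\,\mathbf 1_{\{|t|\le1\}}$, so that $\int\psi^2=1$ and $\int(\psi')^2=\pi^2/4$. Let $\delta_uP$ be the law of $\frac14\sin u+\xi$, where $\xi$ has density $\psi^2$. Using the same $\xi$ for both initializations shows that~\ref{ass:lip} holds with $L=1/4$.

Given $u,v\in\R$, put $h\deq\frac14\,|\sin u-\sin v|\le\min\{\frac12,\frac14\,|u-v|\}$. Then
\begin{align*}
    A\deq\int\psi(t)\,\psi(t-h)\,\D t=1-\frac12\int\bigl(\psi(t)-\psi(t-h)\bigr)^2\,\D t\ge1-\frac{\pi^2h^2}{8}\ge\frac12\,.
\end{align*}
Therefore $\Ren_{1/2}(\delta_uP\mmid\delta_vP)=-2\log A\le4\,(1-A)\le\frac{\pi^2}{32}\,|u-v|^2$, and Theorem~\ref{thm:main} applies with $q=1/2$. However, for $h\ne0$ the two laws are supported on distinct translates of $[-1,1]$, so $\KL(\delta_uP\mmid\delta_vP)=\infty$.

\small
\begin{thebibliography}{BDKRW21}
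\addcontentsline{toc}{section}{References}

\bibitem[AC23]{AC23}
J.~M.\ Altschuler and S.\ Chewi. Shifted composition I: Harnack and reverse transport inequalities. arXiv:2311.14520, 2023.

\bibitem[AC24]{AC24}
J.~M.\ Altschuler and S.\ Chewi. Shifted composition III: Local error framework for KL divergence. arXiv:2412.17997, 2024.

\bibitem[ATW06]{ATW06}
M.\ Arnaudon, A.\ Thalmaier, and F.-Y.\ Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull.\ Sci.\ Math.} 130 (2006), 223--233.

\bibitem[ACD15]{ACD15}
R.\ Atar, K.\ Chowdhary, and P.\ Dupuis. Robust bounds on risk-sensitive functionals via R\'enyi divergence. \emph{SIAM/ASA J.\ Uncertain.\ Quantif.} 3 (2015), 18--33.

\bibitem[BGL15]{BGL15}
D.\ Bakry, I.\ Gentil, and M.\ Ledoux. On Harnack inequalities and optimal transportation. \emph{Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5)} 14 (2015), 705--727. arXiv:1210.4650.

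\bibitem[BBGG19]{BBGG19}
B.\ Balle, G.\ Barthe, M.\ Gaboardi, and J.\ Geumlek. Privacy amplification by mixing and diffusion mechanisms. In \emph{Advances in Neural Information Processing Systems} 32, 2019. arXiv:1905.12264.

\bibitem[BDKRW21]{BDKRW21}
J.\ Birrell, P.\ Dupuis, M.~A.\ Katsoulakis, L.\ Rey-Bellet, and J.\ Wang. Variational representations and neural network estimation of R\'enyi divergences. \emph{SIAM J.\ Math.\ Data Sci.} 3 (2021), 1093--1116. arXiv:2007.03814.

\bibitem[DLZ26]{DLZ26}
Y.\ Ding, S.\ Liu, and C.\ Zhou. Wang's log-Harnack inequality for Markov chains and its applications. arXiv:2611.02010, 2026.

\bibitem[vEH14]{vEH14}
T.\ van Erven and P.\ Harremo\"es. R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans.\ Inform.\ Theory} 60 (2014), 3797--3820.

\bibitem[FMTT18]{FMTT18}
V.\ Feldman, I.\ Mironov, K.\ Talwar, and A.\ Thakurta. Privacy amplification by iteration. In \emph{IEEE Symposium on Foundations of Computer Science}, 2018. arXiv:1808.06651.

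\bibitem[Kuw10]{Kuw10}
K.\ Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J.\ Funct.\ Anal.} 258 (2010), 3758--3774.

\bibitem[Ped26]{Ped26}
F.\ Pedrotti. Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature. arXiv:2601.13259, 2026.

\bibitem[RW10]{RW10}
M.\ R\"ockner and F.-Y.\ Wang. Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences. \emph{Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.} 13 (2010), 27--37.

\bibitem[Wan97]{Wan97}
F.-Y.\ Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab.\ Theory Related Fields} 109 (1997), 417--424.

\end{thebibliography}

\end{document}
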